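\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Twistor spaces with an anti-canonical pencil of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $n$ for which $n\CP^2$ carries a twistor space of algebraic dimension one whose algebraic reduction is given by the anti-canonical system and has general fiber birational to a K3 surface. The answer is $n=5$ and $n=6$. The examples on $5\CP^2$ are due to Honda. Those on $6\CP^2$ are constructed here, and their general anti-canonical divisor is a smooth K3 surface. For $n\ge7$ we prove that no such twistor space exists.
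\end{abstract}
\maketitle

\section{Introduction}

The algebraic dimension $a(Z)$ of a compact complex manifold $Z$ is the transcendence degree of its field of meromorphic functions. When $a(Z)=1$, all these functions come from a curve through a meromorphic map with connected fibers, the algebraic reduction. For threefolds, Ueno \cite{U75} lists the surfaces which could be its general fiber. It is a separate problem to decide which of them occur in a given class of non-K\"ahler threefolds.

Twistor spaces of self-dual $4$-manifolds form one such class. Over Hopf surfaces the problem was studied by Fujiki \cite{F00b}. Over the connected sum $n\CP^2$, the classical examples with $a(Z)=1$ have rational fibers, which move in the linear system of $F=K_Z^{-1/2}$ \cite{DF89,P92}. Honda \cite{H15} found examples whose algebraic reduction is given by the anti-canonical system $|2F|$. Their general fibers are birational to elliptic ruled surfaces, for any $n\ge5$, or to K3 surfaces, for $n=5$. He remarked that the second construction does not seem to extend directly to $n>5$. As far as we know, the existence of K3 fibers has remained undecided for every $n>5$; the later work of Honda and Kreu\ss ler \cite{HK17} concerns the case where $|F|$ is a pencil.

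We say that $Z$ \emph{has a K3 pencil} if $a(Z)=1$ and $|2F|$ is a pencil whose general member is irreducible and birational to a K3 surface. The map given by the pencil is then the algebraic reduction. The result of this article is the following.

\begin{theorem}\label{main}
There is a twistor space on $n\CP^2$ having a K3 pencil if and only if $n=5$ or $n=6$.
\end{theorem}

Existence for $n=5$ is Honda's theorem. Existence for $n=6$ is Theorem \ref{thm:exist}, and the converse consists of Theorems \ref{thm:withS} and \ref{thm:noS}. In the converse we assume no symmetry, we do not assume $|F|\neq\emptyset$, and the members of the pencil may be singular. Algebraic reductions given by a pencil in $|mF|$ with $m\ge3$ are not treated.

Our examples on $6\CP^2$ contain a unique divisor $S\in|F|$. It is a Coble surface in the sense of \cite{DZ01}, and its anti-bicanonical curve consists of four disjoint $(-4)$-curves. These form the base locus of the pencil. In Honda's examples the pencil is forced by the complex structure of $S$. For $n=6$ it also requires one real equation on the first order neighborhood of $S$ in $Z$.

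That equation is the vanishing of a period of the extension class of the normal sequence of $S$. As in \cite{H15}, we obtain $Z$ by deforming the twistor space of a Joyce metric. The additional step is to show that the period changes sign as $S$ moves in the pencil of toric surfaces on that space. The same periods are areas for Pontecorvo's K\"ahler form \cite{Pon92}; this link between the extension class and the K\"ahler class goes back to \cite{LB92,LS93}. Positivity of area gives $n\le6$ when $|F|\ne\emptyset$. When $|F|=\emptyset$, we instead compare the reducible members of the pencil with the lattice of a real K3 surface, using results of Nikulin \cite{N75,N79}.

\section{Construction of a family of rational surfaces}\label{s:S}

Equip $\CP^1\times\CP^1$ with the real structure
\[
\sigma(z,w)=(1/\bar z,\,-1/\bar w).
\]
For a small real number $\eps\neq0$, consider the two conjugate pairs of $(1,1)$-curves
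\[
D_1:w=\eps z,\qquad \ol D_1:z=-\eps w,\qquad D_2:zw=\eps^3,\qquad \ol D_2:zw=-\eps^{-3}.
\]
They meet pairwise transversally in twelve distinct points. These are
\begin{equation}\label{points}
(0,0),\qquad (0,\infty),\qquad (z,w/z)=(\pm\eps,\eps),\qquad (w,z/w)=(\pm i\eps,-\eps)
\end{equation}
and their conjugates. Let $S_\eps$ be the blowup at these points, and let $C_j$ be the strict transform of $D_j$. Write $e,e'$ for the exceptional classes over $(0,0)$ and $(0,\infty)$, and $l$ for the class of $\{z=\mathrm{const}\}$.

\begin{proposition}\label{prop:S}
The curve $C=C_1+\ol C_1+C_2+\ol C_2$ is a disjoint union of four $(-4)$-curves and belongs to $|-2K_{S_\eps}|$. We have $h^0(-K_{S_\eps})=0$, and $h^0(-mK_{S_\eps})\le1$ for all $m>0$. Moreover
\begin{equation}\label{classes}
K_{S_\eps}+C_1+\ol C_1=(e'+\bar e')-(e+\bar e)=-(K_{S_\eps}+C_2+\ol C_2).
\end{equation}
\end{proposition}

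\begin{proof}
Each of the four curves contains six of the points, and each point lies on two of the curves. This gives the first assertion. Since $C$ is negative definite, $h^0(mC)=1$ for all $m>0$. Since $C$ is also reduced, $|-K_{S_\eps}|$ is empty. Finally, $D_1+\ol D_1$ is a $(2,2)$-curve with multiplicity two at $(0,0)$ and its conjugate, zero at $(0,\infty)$ and its conjugate, and one at the other eight points. This gives \eqref{classes}.
\end{proof}

The family extends to $\eps=0$. First blow up $(0,0)$ and $(0,\infty)$. Near the curve over $(0,0)$, the pairs $(z,w/z)$ and $(w,z/w)$ are coordinates, so the other points of \eqref{points} are sections over the whole $\eps$-interval. Blow up these sections one after another, and do the same with all the conjugates. The central fiber $S_0$ is toric. Its fan consists of the rays
\begin{equation}\label{fan}
(0,1),\ (1,3),\ (1,2),\ (1,1),\ (2,1),\ (3,1),\ (1,0),\ (1,-1)
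\end{equation}
and their negatives. Denote the corresponding curves by $G_0,\dots,G_7$; thus $G_0$ is the strict transform of $\{w=0\}$. On $S_0$ we have
\begin{equation}\label{toricclasses}
\begin{gathered}
e=G_1+G_2+G_3+G_4+G_5,\qquad e'=G_7,\\
l=G_1+G_2+G_3+2G_4+3G_5+G_6+G_7 .
\end{gathered}
\end{equation}

\section{Twistor spaces which contain the rational surface}\label{s:Z}

Let $\pi:Z\to n\CP^2$ be a twistor space with real structure $\sigma$. We assume that the conformal class contains a metric of positive scalar curvature; this is automatic if $a(Z)>0$. Line bundles are written additively, and their degree is the degree on a twistor line. We use the following standard facts; see \cite[\S\S1--3]{Kr98} and \cite{P92,PP94}.

\begin{itemize}
\item $H^1(\OO_Z)=H^2(\OO_Z)=0$. The group $\operatorname{Pic}Z=H^2(Z,\ZZ)$ is generated by the pull-backs $\alpha_1,\dots,\alpha_n$ of an orthonormal basis of $H^2(n\CP^2,\ZZ)$ and by $\frac12(F+\sum\alpha_i)$. Also $F^3=8-2n$, $F^2\alpha_i=0$ and $F\alpha_i\alpha_j=-2\delta_{ij}$.
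\item A line bundle of degree $\le-2$ has $H^1=0$, and one of degree $\ge-2$ has $H^2=0$ (Hitchin \cite{Hi80}). In particular $h^0(F)\ge\chi(F)=10-2n$.
\item If $|F|\ne\emptyset$, then $a(Z)$ is the Iitaka dimension of $F$.
\item A real irreducible $S\in|F|$ is smooth, and is an iterated blowup of $\CP^1\times\CP^1$ at $n$ conjugate pairs of points. It contains twistor lines, and these are the real fibers of a ruling.
\item A real reducible member of $|F|$ is a sum $D+\ol D$ of smooth surfaces of degree one. They meet transversally along a twistor line $l$. The surface $D$ is an $n$-fold blowup of $\CP^2$, and $l^2=1$ on $D$.
\end{itemize}

\subsection{The extension class}
Let $S=(s)\in|F|$ be real and smooth. Its normal bundle is $F|_S=-K_S$. Hence the sequence $0\to\Theta_S\to\Theta_Z|_S\to F|_S\to0$ defines a class
\[
\xi\in H^1(\Theta_S\otimes K_S)=H^1(\Omega^1_S)=H^2(S,\CC).
\]
We need $\xi$ only up to a non-zero factor. For a smooth connected curve $G\subset S$, the number $\xi\cdot G$ is the class in $H^1(K_G)\simeq\CC$ of the conormal sequence
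\begin{equation}\label{conormal}
0\longrightarrow -F|_G\xrightarrow{\ ds\ }N^*_{G/Z}\longrightarrow N^*_{G/S}\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:xi}
The class $\xi$ is orthogonal to the image of $H^2(Z,\ZZ)$, and $\xi\cdot l\neq0$ for a twistor line $l\subset S$. For every divisor $G$ on $S$ we have $\xi\cdot\ol G=\xi\cdot G$, and $(\xi\cdot G)/(\xi\cdot l)$ is real.
\end{lemma}

\begin{proof}
The connecting map $H^1(\Omega_S^1)\to H^2(K_S)$ of the conormal sequence of $S$ is the product with $\xi$. It kills the Chern class of any line bundle defined on $Z$, since this class lifts to $H^1(\Omega^1_Z|_S)$. For $G=l$, the sequence \eqref{conormal} does not split, because $N_{l/Z}=\OO(1)^{\oplus2}$.

The $\sigma^*$-invariant part of $H^2(S,\QQ)$ has dimension $n$, so it is spanned by the $\alpha_i$. It contains $G-\ol G$, and hence $\xi\cdot(G-\ol G)=0$. Since $\sigma$ preserves the normal sequence, $\xi\cdot\ol G$ is also a fixed multiple of the complex conjugate of $\xi\cdot G$. The last assertion follows.
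\end{proof}

\begin{lemma}\label{lem:extend}
Let $C\in|-2K_S|$ be a smooth curve. Then $C$ is cut out by a member of $|2F|$ if and only if $\xi\cdot G=0$ for every connected component $G$ of $C$.
\end{lemma}

\begin{proof}
Let $v$ be a section defining $C$. Choose local extensions $v_\mu$ to $Z$, and write $v_\mu-v_\nu=s\,a_{\mu\nu}$. Then $v$ extends exactly when $[a]\in H^1(Z,F)$ vanishes. Both restriction maps
\[
H^1(Z,F)\longrightarrow H^1(S,F)\longrightarrow H^1(C,F)
\]
are injective, because $H^1(\OO_Z)=H^1(K_S)=0$. Along $C$, the $dv_\mu$ are local lifts to $N^*_{C/Z}\otimes 2F$ of the nowhere vanishing section $dv$ of $N^*_{C/S}\otimes2F$. They satisfy $dv_\mu-dv_\nu=a_{\mu\nu}\,ds$. Therefore $[a]|_G$ is the class of \eqref{conormal}.
\end{proof}

\subsection{The anti-canonical system}

\begin{proposition}\label{prop:K3}
Let $n=6$, and suppose that $Z$ contains $(S_\eps,\sigma)$, $\eps\ne0$, as a real member $S$ of $|F|$. Then $|F|=\{S\}$, and $|2F|$ is a pencil if and only if
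\begin{equation}\label{period}
\xi\cdot(e-e')=0 .
\end{equation}
In that case $a(Z)=1$, the base locus of the pencil is $C$, and its general member is a smooth K3 surface.
\end{proposition}

\begin{proof}
Proposition \ref{prop:S} and the sequences $0\to(m-1)F\to mF\to-mK_S\to0$ give $h^0(F)=1$ and $h^0(mF)\le m$. Hence $a(Z)\le1$, and $h^0(2F)=2$ exactly when $C$ is cut out by a member of $|2F|$. By \eqref{classes} and Lemma \ref{lem:xi},
\[
\xi\cdot C_2=\xi\cdot\ol C_2=\xi\cdot(e-e')=-\xi\cdot C_1=-\xi\cdot\ol C_1 .
\]
So the criterion follows from Lemma \ref{lem:extend}.

Assume \eqref{period}. The pencil is generated by $2S$ and a member which cuts out $C$ on $S$. Thus $a(Z)=1$ and the base locus is $C$. A general member $Y$ is smooth along $C$ because $Y\cap S$ is smooth, and it is smooth elsewhere by Bertini's theorem. By adjunction $K_Y$ is trivial. Since $H^1(K_Z)=H^2(K_Z)=0$, the sequence $0\to K_Z\to\OO_Z\to\OO_Y\to0$ shows that $Y$ is connected and $H^1(\OO_Y)=0$.
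\end{proof}

\section{Existence of the twistor spaces on $6\CP^2$}\label{s:exist}

Let $Z_J$ be the twistor space of a Joyce metric \cite{J95} on $6\CP^2$ whose torus action has the isotropy data \eqref{fan}. We use the following results of Fujiki \cite{F00}; see also \cite[Proposition 2.1]{H10}.

The space $Z_J$ is Moishezon, and the torus-invariant sections of $F$ define a real pencil. Its smooth members are toric surfaces with the same fan as $S_0$. Its base locus is their common boundary cycle $G_0+\dots+G_7+\ol G_0+\dots+\ol G_7$. Put $p_j=G_{j-1}\cap G_j$ for $1\le j\le8$, where $G_8=\ol G_0$. The pencil has exactly eight singular members. The $j$-th one is a sum of two conjugate divisors of degree one, which meet along the twistor line through $p_j$.

\begin{lemma}\label{lem:arc}
There is an open arc $I$ of real smooth members, joining the first and the eighth singular members, with the following properties. Each member in $I$ is isomorphic to $(S_0,\sigma)$, with twistor lines in the class $l$. The real function
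\[
\psi=\frac{\xi\cdot(e-e')}{\xi\cdot l}
\]
changes sign at some point of $I$.
\end{lemma}

\begin{proof}
For $x\in G_0$, the twistor line through $x$ contains the base points $x,\bar x$ and is not a base curve. So it lies in a unique member. This member is real and depends continuously on $x$. It is singular only for $x=p_1$ and $x=\bar p_8$. The other points of $G_0$ therefore give an arc $I$ with the stated end points.

A member in $I$ contains a twistor line through a point of $G_0$ other than these two. That line is invariant under the $\CC^*$ fixing $G_0$, so it is a curve $\{z=\mathrm{const}\}$. The real structure commutes with the compact torus, and thus has the form $(c_1/\bar z,c_2/\bar w)$ with $c_1,c_2$ real. The real fiber gives $c_1>0$, and the absence of real points gives $c_2<0$. Rescaling $z$ and $w$, we obtain $\sigma$.

Write the real members as $s=s_0-\lambda s'$, where $(s')$ is a real smooth member outside $I$. Let $\lambda_1,\dots,\lambda_8$ be the singular values. Fix $\lambda\in I$, and put $S=(s)$ and $t_j=1/(\lambda_j-\lambda)$. The $j$-th singular member is $(s'-t_js)$, so $ds'-t_j\,ds$ vanishes at $p_j$.

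For $1\le j\le7$, the section $\theta=d(s'|_S)$ of $N^*_{G_j/S}\otimes F$ has simple zeros at $p_j$ and $p_{j+1}$, and no others. Hence $(ds'-t_j\,ds)/\theta$ splits \eqref{conormal} on $G_j\setminus\{p_{j+1}\}$, and $(ds'-t_{j+1}\,ds)/\theta$ splits it on $G_j\setminus\{p_j\}$. The extension class is thus represented by $(t_j-t_{j+1})/\theta$. Now $1/\theta$ is the Poincar\'e residue along $G_j$ of the $2$-form $1/s'|_S=c\,dz\wedge dw/zw$, where $c\ne0$. Therefore
\[
\xi\cdot G_j=\pm c\,(t_j-t_{j+1}),\qquad 1\le j\le7,
\]
up to a common factor. By continuity the relative signs are constant on $I$.

It follows from \eqref{toricclasses} that $\psi$ is a rational function of $\lambda$. As $\lambda\to\lambda_1$, the term of $G_1$ dominates and $\psi\to1$. As $\lambda\to\lambda_8$, the term of $G_7$ dominates and $\psi\to-1$.
\end{proof}

\begin{theorem}\label{thm:exist}
For every sufficiently small real $\eps\neq0$, there is a twistor space $Z$ on $6\CP^2$ which contains $S_\eps$ as a real member of $|F|$ and satisfies \eqref{period}. Consequently $a(Z)=1$, and $|2F|$ is a pencil whose general member is a smooth K3 surface.
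\end{theorem}

\begin{proof}
Let $S\simeq S_0$ be a member at which $\psi$ changes sign. We first check that $H^2(\Theta_{Z_J}(-S))=0$. This space is dual to $H^1(\Omega^1_{Z_J}(-S))$. Since $S$ is rational, $H^0(\Omega^1_{Z_J}|_S)=0$. So it suffices to see that $H^1(\Omega^1_{Z_J})\to H^1(\Omega^1_S)$ is injective. As $Z_J$ is Moishezon, the first space is $H^2(Z_J,\CC)$. The form $(x,y)\mapsto Fxy$ on it is non-degenerate, which gives the injectivity.

Let $\Theta_{Z_J,S}$ be the sheaf of vector fields tangent to $S$. From $H^2(\Theta_S)=0$ and
\[
0\to\Theta_{Z_J}(-S)\to\Theta_{Z_J,S}\to\Theta_S\to0
\]
we see that the Kuranishi spaces of $(Z_J,S)$ and of $S$ are smooth, and that the forgetful map between them is a submersion. Choose them compatibly with the real structure, and let $g:T\to T'$ be the induced submersion of real loci. Points of $T$ near the origin are twistor spaces of positive scalar curvature with a real smooth member of $|F|$ (cf.\ \cite{DF89} and \cite[\S5.1]{H15}). By Lemma \ref{lem:xi}, $\psi$ is a continuous real function on $T$.

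Moving $S$ along $I$ gives a curve through the origin of $T$. The corresponding family of surfaces is trivial, so this curve lies in $g^{-1}(0)$. Write $T$ locally as the product of $T'$ and a ball. Then $\psi$ takes both signs on the ball over $0$, and hence on all nearby balls. So it has a zero on each of them. Apply this to the point of $T'$ given by $S_\eps$, and use Proposition \ref{prop:K3}.
\end{proof}

\section{The bound on $n$ when $|F|$ is not empty}\label{s:withS}

From now on $Z$ is a twistor space on $n\CP^2$ with a K3 pencil. Since $h^0(2F)=2$, we have $h^0(F)\le1$. Hence $n\ge5$.

Let $Y$ be a general real member of $|2F|$. Its dualizing sheaf is trivial. So the canonical divisor of the minimal resolution $\hat Y$ of its normalization is the negative of an effective divisor. That divisor vanishes, since $\hat Y$ is birational to a K3 surface. Thus $Y$ is normal, it has at most rational double points, and $\hat Y$ is a K3 surface.

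\begin{lemma}\label{lem:area}
Let $S=(s)\in|F|$ be real. Then every connected component of $Y\cap S$ meets a twistor line contained in $S$.
\end{lemma}

\begin{proof}
Let $S^\circ$ be the complement in $S$ of the twistor lines contained in $S$. On the twistor line through $x\in S^\circ$, the section $s$ has simple zeros at $x$ and $\bar x$. So $S^\circ$ is smooth and transversal to the twistor lines.

Regard $\Psi=1/s^2$ as a closed meromorphic $3$-form on $Z$. Integrating $\Psi$ over small circles around $S^\circ$ in the twistor lines gives a closed $2$-form $\omega$ on $S^\circ$. This is Pontecorvo's K\"ahler form, and we recall the computation. Take a coordinate $\zeta$ on the twistor line with $x=0$ and $\bar x=\infty$. In unitary coordinates, a vector $(a,b)\in T_xS$ corresponds to the normal field $(a+\bar b\zeta,\ b-\bar a\zeta)$. Along the line, $\Psi$ is a constant multiple of $\zeta^{-2}d\zeta$ times the determinant on the normal bundle. On the vectors $(a,b)$ and $(a',b')$, its residue is therefore a non-zero multiple of $\operatorname{Im}(\bar aa'+\bar bb')$.

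Thus $\omega=c\,\omega_0$, with $\omega_0$ a positive $(1,1)$-form and $c$ a nowhere vanishing function. From $d\omega=0$ we get $\operatorname{Im}(dc/c)\wedge\omega_0=0$, so $\arg c$ is locally constant. Hence $\int_G\omega\ne0$ for every compact connected effective curve $G\subset S^\circ$.

Suppose that a connected component $G$ of the cycle $Y\cdot S$ lies in $S^\circ$. Take a small neighborhood $W$ of $G$ in $S^\circ$. Let $p:U\to W$ be a bundle of discs in the twistor lines, so small that $p(Y\cap U)$ is relatively compact in $W$. Let $\chi$ be a function with compact support in the discs and equal to $1$ near $W$.

The form $d\chi\wedge\Psi$ is smooth and closed, and its fiber integral is $\pm\omega$. So it is cohomologous, with compact vertical supports, to $\pm p^*\omega\wedge\tau$, where $\tau$ is a Thom form. Its integral over $Y\cap U$ is therefore $\pm\int_G\omega$. But it has type $(3,1)$, so that integral vanishes. This is a contradiction.
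\end{proof}

\begin{lemma}\label{lem:nil}
Let $T\subset Z$ be a smooth surface other than $Y$, and put $C=Y\cap T$. Let $\mathfrak n$ be the nilradical of $H^0(\OO_C)$. Then there is an injective linear map $\mathfrak n\to H^0(C,-K_T)$ whose values vanish on $C_{\rm red}$.
\end{lemma}

\begin{proof}
Let $Y=(y)$, $T=(t)$ and $g\in\mathfrak n$. Locally, $g$ is divisible by a reduced equation of $C$ in $T$. Hence $g\,d(y|_T)$ is divisible by $y|_T$. So the section $g\,dy$ of $\Omega^1_Z(2F)|_C$ equals $h\,dt$ for a unique $h\in H^0(C,2F-T)=H^0(C,-K_T)$. Locally $h=g\,\partial y/\partial t$, which vanishes on $C_{\rm red}$.

If $h=0$, then $g=0$ wherever $Y$ is smooth. Since $Y$ has isolated singularities and $C$ has no embedded points, $g=0$.
\end{proof}

\begin{theorem}\label{thm:withS}
If $Z$ has a K3 pencil and $|F|\ne\emptyset$, then $n\le6$.
\end{theorem}

\begin{proof}
The unique member $S$ of $|F|$ is real. Since $H^1(\OO_Z)=0$, we have $H^0(S,F)=0$.

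Suppose that $S$ is irreducible, and put $C=Y\cap S\in|-2K_S|$. Then $\chi(\OO_C)=-K_S^2=2n-8$. From $H^0(-K_S)=H^1(K_S)=0$ we get $H^0(C,-K_S)=0$, so $\mathfrak n=0$. Thus $C$ has at least $2n-8$ connected components.

By Lemma \ref{lem:area}, each of them meets a smooth fiber $l$ of the ruling. None is contained in that fiber, since $C\cdot l=4$ and the fiber meets the horizontal part of $C$. So each has positive degree on $l$. Hence $2n-8\le4$.

Suppose next that $S=D+\ol D$. Put $l=D\cap\ol D$ and $C=Y\cap D$. On $D$ we have $-K_D=F+l$, which gives $(F|_D)^2=4-n$ and $\chi(\OO_C)=n-2$. It suffices to show that $h^0(\OO_C)\le4$. We make three observations.

\begin{enumerate}
\item[(a)] Every connected component of $C$ meets $l$. This is Lemma \ref{lem:area}.
\item[(b)] $\mathfrak n$ embeds in the space of sections of $-K_D$ vanishing on $C_{\rm red}$. Indeed $H^1(Z,-D)=H^2(Z,-2D)=0$ gives $H^1(D,-D)=0$, so the sections in Lemma \ref{lem:nil} lift to $D$.
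\item[(c)] If $h\in H^0(D,F)$ and $h|_l$ is zero or a multiple of a real section, then $h=0$. Indeed, after rescaling, $h$ and $\bar h$ glue to a section of $F$ on $S$. In particular $h^0(D,F)\le1$, because a plane in $H^0(l,F)\simeq\CC^3$ contains a non-zero real vector.
\end{enumerate}

There are now three cases, since $Y$ is real.

If $l\subset Y$, then $C$ is connected and the sections in (b) vanish on $l$. So $\dim\mathfrak n\le h^0(D,F)\le1$.

If $Y\cap l$ consists of four points, then $C$ has at most four connected components. A section in (b) restricts to a cubic on $l$ with four zeros, so it is divisible by the equation of $l$. The quotient again vanishes at the four points, and is zero by (c). So $\mathfrak n=0$.

If $Y\cap l=\{x,\bar x\}$, then $C$ has at most two connected components. The cubics vanishing at $x$ and $\bar x$ form a plane. If a section in (b) vanishes on $l$, its quotient vanishes at $x$ and $\bar x$, and is zero by (c). So $\dim\mathfrak n\le2$.

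In each case $h^0(\OO_C)\le4$.
\end{proof}

\section{The bound on $n$ when $|F|$ is empty}\label{s:noS}

\begin{theorem}\label{thm:noS}
If $Z$ has a K3 pencil and $|F|=\emptyset$, then $n\le6$.
\end{theorem}

Throughout this section we assume $|F|=\emptyset$ and $n\ge7$, and we derive a contradiction. The idea is that the $\alpha_i$ span a sublattice of the K3 lattice which has index at least four in its primitive closure. This index can be computed from the reducible members of the pencil, and no configuration of base curves allows it to be so large.

\subsection{The lattice of a real member}
Let $f:\tilde Z\to\CP^1$ resolve the pencil by blowups with smooth centers over the base locus. Take the real member $Y$ to be very general, and let $\tilde Y\to\hat Y$ be the corresponding fiber of $f$. Another member cuts out a divisor
\[
B=\sum b_C\,C
\]
on $\hat Y$. Its class is $2F$, and its support contains all curves contracted in $Y$. In $\Lambda=H^2(\hat Y,\ZZ)$, let $R$ be spanned by the components of $B$, and let $N$ be the image of $H^2(Z,\ZZ)$.

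\begin{lemma}\label{lem:lef}
\begin{enumerate}
\item[(i)] $N+R$ is negative definite. In particular, the components of $B$ are $(-2)$-curves forming a union of ADE diagrams.
\item[(ii)] A line bundle on $Z$ whose class on $\hat Y$ lies in $R$ is an integral combination of components of members of $|2F|$.
\item[(iii)] If $\lambda\in\Lambda$ and $2\lambda\in N$, then $\lambda\in N+R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a(Z)=1$, the direct image under $f$ of any line bundle has rank at most one. So every line bundle on $\tilde Z$ has $h^0\le1$ on $\tilde Y$. In particular $h^0(mB)=1$ for all $m>0$. By Riemann--Roch, non-zero effective divisors supported on $B$ have negative square. Hence the intersection matrix of the components of $B$ is negative definite.

For $x\in N$, let $x_R$ be its orthogonal projection to $R_\QQ$. The pull-back of $x_R$ to $\tilde Y$ is a monodromy invariant combination of curves over the base locus. Each monodromy orbit of such curves is cut out by one exceptional prime divisor. So $x_R$ is the restriction of an exceptional $\QQ$-divisor, which is integral if $x_R\in R$. Thus a multiple of $x-x_R$ extends to a line bundle on $\tilde Z$. By Riemann--Roch again, $x-x_R$ is zero or has negative square. This proves (i).

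Let $U\subsetneq\CP^1$ be a non-empty Zariski open set over which $f$ is smooth. The fibers are simply connected and $H^2(U)=0$. Hence $H^2(f^{-1}U)\to H^2(\tilde Y)$ is injective, with coefficients in $\ZZ$ or $\ZZ/2$. In both cases the kernel of $H^2(\tilde Z)\to H^2(\tilde Y)$ is therefore generated by components of fibers.

With integer coefficients, this gives (ii) after subtracting the exceptional divisor above. With coefficients in $\ZZ/2$, it shows that the class $\lambda$ in (iii) is a restriction from $H^2(\tilde Z,\ZZ)$. That group is generated by $H^2(Z,\ZZ)$ and exceptional divisors, which gives (iii).
\end{proof}

The real structure acts freely on $\hat Y$. For such an involution, the invariant lattice $E\subset\Lambda$ with the form
\[
\langle x,y\rangle=-\tfrac12\,x\cdot y
\]
is even and unimodular of signature $(9,1)$ \cite{N79,DIK}. We write $|x|^2=\langle x,x\rangle$, and call $x$ a root if $|x|^2=2$. Note that $\sigma^*F=-F$ and $\sigma^*C=-\ol C$ in $\Lambda$. The $\alpha_i$ are mutually orthogonal roots of $E$. Put $H=\bigoplus\ZZ\alpha_i$.

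Since $|F|=\emptyset$, there is no effective divisor of degree one on $Z$. So the members of the pencil which are not prime divisors have the form
\[
X_i+\ol X_i,\qquad X_i\in|F-\beta_i|,\quad 0\ne\beta_i\in H\qquad(1\le i\le r),
\]
with $X_i$ prime. The $\beta_i$ are linearly independent. Indeed, a relation $\sum t_i\beta_i=0$ makes $\sum t_i(X_i-\ol X_i)$ the divisor of a meromorphic function. This function comes from $\CP^1$, so all $t_i$ vanish.

Call a component $C$ of $B$ \emph{odd} or \emph{even} according to the parity of $b_C$.

\begin{lemma}\label{lem:odd}
We have $F\notin R$. Every component of $B$ meets an even number of odd curves other than itself. The odd curves are disjoint, and there are $8$ or $16$ of them. No connected component of $B$ is real.
\end{lemma}

\begin{proof}
If $F\in R$, then $B/2$ gives a section of $F$ on $Y$. It extends to $Z$ since $H^1(-F)=0$, a contradiction. The second assertion holds because $B\cdot C$ is even. As the dual graph is a forest, it implies that the odd curves are disjoint. Their sum is divisible by two in $\Lambda$, so there are $8$ or $16$ of them \cite{N75}.

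Let $C$ be a real component of $B$. There are no real points, so $C$ has either no neighbors or one conjugate pair $C',\ol C'$. Hence $F\cdot C=-b_C+b_{C'}$, where $b_{C'}=0$ in the first case. This number is even, since $F\equiv\sum\alpha_i$ mod $2$ and $\alpha_i\cdot C=0$. As odd curves are disjoint, $C$ is even.

The odd curves therefore form at least four conjugate pairs, and $\rank(R\cap E)\ge4$. The definite lattice $H+(R\cap E)$ has rank at most $9$, so $\rank(H\cap R)\ge2$. By Lemma \ref{lem:lef}(ii), $r\ge2$.

A real component $C$ cannot be contracted in $Y$, and it would lie on both $X_i$ and $\ol X_i$ for $i=1,2$. Then all members would be singular along $C$, contradicting the normality of $Y$. So no component is real. Finally, an involution of a tree fixes a vertex or an edge, and a fixed edge would be a real point.
\end{proof}

Choose one connected component of $B$ from each conjugate pair, and let $\Delta$ be the set of their curves. The classes $\gamma_C=C-\ol C$, $C\in\Delta$, are simple roots of the lattice $L=R\cap E$, with Dynkin diagram $\Delta$. We write $x=\sum c_C(x)\gamma_C$ for $x\in L_\QQ$, and put
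\[
\varphi=\sum_{C\in\Delta}\frac{b_C}2\,\gamma_C,\qquad L^+=L+\ZZ\varphi=(R+\ZZ F)\cap E .
\]
Let $V$ be the orthogonal complement of $H$ in $(H+L)_\QQ$. Write $k=\dim V$, and let $x_V$ be the projection of $x$ to $V$. Then
\begin{equation}\label{basic}
k\le9-n,\qquad |2\varphi|^2=8(n-4),\qquad 2|x_V|^2\equiv\langle\varphi,x\rangle \pmod 2\quad(x\in L).
\end{equation}
The first relation holds by definiteness, and the second by $F^3=8-2n$. For the third, use $2|x_V|^2=2|x|^2-\sum\langle\alpha_i,x\rangle^2$ and $F\equiv\sum\alpha_i$ mod $2$.

In particular, an odd curve which is isolated in $\Delta$ has $|(\gamma_C)_V|^2\in\{\frac12,\frac32\}$. We often use Bessel's inequality in the following form. The projections of mutually orthogonal roots to a $d$-dimensional space have squares adding up to at most $2d$. Equality holds only if the space lies in the span of these roots.

\begin{lemma}\label{lem:four}
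The diagram $\Delta$ contains exactly four odd curves.
\end{lemma}

\begin{proof}
Otherwise $B$ has $16$ odd curves, and these are the exceptional curves of a Kummer surface \cite{N75}. Any further curve in $B$ would give a curve on the torus, and such a curve has non-negative square. This contradicts the definiteness of $R$. So $\Delta$ consists of eight isolated odd curves. Bessel's inequality gives $k\ge2$, hence $n=7$. But then $\sum_{C\in\Delta}b_C^2=12$, whereas a sum of eight odd squares is divisible by $8$.
\end{proof}

By the parity condition in Lemma \ref{lem:odd}, a connected component of $\Delta$ which contains odd curves is one of the following:
\begin{equation}\label{list}
\begin{array}{c|cccc}
\text{number of odd curves}&1&2&3&4\\ \hline
\text{type}&A_1&D_m\ (m\ge3)&A_5,\ D_6,\ E_7&A_7,\ D_8
\end{array}
\end{equation}
Here $D_3=A_3$. Apart from $A_1$, the odd curves are the alternate vertices of a chain joining two ends of the diagram. When there are two, they are the ends of a fork. We call a component without odd curves \emph{even}.

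\subsection{The reducible members}
Call a curve of $\Delta$ \emph{contracted} if its image in $Y$ is a point. Call the other curves \emph{simple} if $b_C=1$, and \emph{multiple} if $b_C\ge2$. Put
\[
M=L^+\cap H_\QQ,\qquad M_0=L^+\cap H .
\]
Let $\Pi$ be the set of $x\in\varphi+L$ such that $|c_C(x)|\le b_C/2$ for all non-contracted $C$.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(i)] $\Pi\cap H=\{\pm\beta_1,\dots,\pm\beta_r\}$, and the $\beta_i$ form a basis of $M_0$. In particular $r=\#\Delta-k$.
\item[(ii)] $M/M_0\simeq(\ZZ/2)^c$, where $n-5\le c\le r-1$.
\item[(iii)] If $0\neq\mu\in L\cap H$, there are at most two indices $i$ for which $\beta_i+\mu$ or $\beta_i-\mu$ lies in $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\hat Y$, the divisors $X_i$ and $\ol X_i$ add up to $B$, and their coefficients at $C$ are $b_C/2\mp c_C(\beta_i)$. So $\beta_i\in\Pi$.

Conversely, let $x\in\Pi\cap H$. Then $F-x$ is represented by a divisor supported on $B$. Its coefficients at non-contracted curves are non-negative, and its degree on contracted curves is zero. Hence it is effective, and $F-x$ has a section on $Y$. This section extends to $Z$ since $H^1(-F-x)=0$. So $x=\pm\beta_i$ for some $i$.

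If $x\in M_0$, then $x$ or $F-x$ lies in $R$. By Lemma \ref{lem:lef}(ii), $x$ is an integral combination of the $\beta_i$.

(ii) Put $\hat H=E\cap H_\QQ$. Then $2\hat H\subset H$, so $\hat H/H\simeq(\ZZ/2)^c$ for some $c$. The discriminant group of $\hat H$ is $(\ZZ/2)^{n-2c}$. Since $E$ is unimodular of rank $10$, we have $n-2c\le10-n$. Thus $c\ge n-5$.

By Lemma \ref{lem:lef}(iii), any $\lambda\in\hat H$ has the form $\frac12(dF+\alpha)+x$, with $\frac12(dF+\alpha)\in H^2(Z,\ZZ)$, $\alpha\in H$ and $x\in R$. Invariance under $\sigma^*$ gives $dF\in R$. So $d$ is even, $\alpha/2\in H$, and $\lambda-\alpha/2\in M$. Therefore $\hat H/H=M/M_0$. Finally, $2M\subset M_0\cap L$, and the latter has index two in $M_0$. Hence $c\le r-1$.

(iii) By (i), such an index satisfies $\mu=\pm\beta_i\pm\beta_j$ for some $j$. Since the $\beta_i$ are independent, at most two indices do so.
\end{proof}

We say that $i$ is \emph{mixed} on a subset $\KK\subset\Delta$ if each of $X_i$ and $\ol X_i$ contains a curve of $\KK$. If $i$ is not mixed on $\KK$, then $c_C(\beta_i)=\pm b_C/2$ for all $C\in\KK$, with one common sign. We call a set of non-contracted curves \emph{rigid} if at most one index is mixed on it.

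\begin{lemma}\label{lem:rigid}
The following sets are rigid:
\begin{enumerate}
\item[(i)] one non-contracted curve, or two adjacent non-contracted curves;
\item[(ii)] a connected set of multiple curves, none of which meets a contracted curve, together with all their neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i$ is mixed on a connected set, then a curve or a crossing point of the set lies on both $X_i$ and $\ol X_i$. The member $X_i+\ol X_i$ is singular there.

In (i), it is thus singular at a general point of the curve, or at the crossing point. As $Y$ is smooth at that point, at most one member is singular there.

In (ii), it is singular at some point of the given multiple curves. Let $y_0,y_1$ generate the pencil, with $Y=(y_0)$. Along these curves $dy_0$ has no zero, and $dy_1=g\,dy_0$ with $g$ holomorphic. So $g$ is constant, and only one member has a singular point on them.
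\end{proof}

\begin{lemma}\label{lem:r}
We have $r\ge4$. Consequently, if $\KK$ is rigid, there is no non-zero $\mu\in L\cap H$ with $0\le c_C(\mu)\le b_C$ on $\KK$ and $c_C(\mu)=0$ on all other non-contracted curves.
\end{lemma}

\begin{proof}
For such a $\mu$, one of $\beta_i\pm\mu$ lies in $\Pi$ whenever $i$ is not mixed on $\KK$. So the second assertion follows from the first and Lemma \ref{lem:M}(iii).

Suppose $r\le3$. Then $r=3$, $c=2$, $n=7$ and $\#\Delta\le5$. Also $2M=M_0\cap L$. After changing signs, we may therefore assume that $\beta_2-\beta_1$ and $\beta_3-\beta_1$ lie in $2L$. These two independent vectors are supported on the curves with $b_C\ge2$.

Suppose there are only two such curves. Then both their roots lie in $M$. One of the two is odd, so it has $b_C\ge3$. Now $\mu=2\gamma_C$ contradicts Lemma \ref{lem:M}(iii), since all three indices qualify.

Hence at least two odd curves have $b_C\ge3$. The diagram is $4A_1$, $5A_1$ or $2A_1+A_3$, and $|2\varphi|^2=24$. An isolated curve contributes $2b_C^2$ to this number. An $A_3$ with weights $(b',b,b'')$ contributes
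\[
b^2+(b'+b''-b)^2+(b'-b'')^2,
\]
which is at least $12$ if $b'\ge3$. The only possibility is $2A_1+A_3$ with weights $(1)$, $(1)$, $(3,b,3)$, where $b\in\{2,4\}$.

Here $B\cdot C\ne0$ for all $C$, so no curve is contracted and the $A_3$ is rigid. Two indices are not mixed on it, and their $\beta_i$ agree on the isolated curves. So they differ by $\pm(3,b,3)$, which is not in $2L$.
\end{proof}

Let $u\le4$ be the number of simple curves. Let $M_1\subset M$ consist of the elements with $c_C=0$ at all simple curves. If $u\ge1$, then $M_1\subset L$.

\begin{lemma}\label{lem:M1}
We have $M_1\not\subset H$. If $u\le3$, then $\rank M_1\ge2$.
\end{lemma}

\begin{proof}
The coefficients at the simple curves embed $M/M_1$ in $\ZZ^u+\ZZ(\frac12,\dots,\frac12)$. The image of $M_0$ is generated by vectors $(\pm\frac12,\dots,\pm\frac12)$. For $u\le3$, any sublattice generated by such vectors is primitive. For $u=4$, these vectors are roots of a rescaled $D_4$ lattice, and such a sublattice has index at most two in its primitive closure.

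So the image of $M_1$ in $M/M_0\simeq(\ZZ/2)^c$ has index at most two, and index one if $u\le3$. Since $c\ge2$, the lemma follows.
\end{proof}

The roots of the contracted curves lie in $V$, so there are at most two of them. Let $V'$ be their orthogonal complement in $V$, and let $x'$ denote the projection of $x$ to $V'$. Let $H'$ be spanned by $H$ and these roots.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item[(i)] Let $\gamma$ be the sum of the $\gamma_C$ over a non-empty rigid set of multiple curves. Then $\gamma'\ne0$.
\item[(ii)] $V'\neq0$. Hence at most one curve is contracted, and every root $\gamma\in L$ satisfies $\gamma-\gamma'\in\frac12H'$ and $|\gamma'|^2\in\{0,\frac12,1,\frac32,2\}$.
\item[(iii)] If $\gamma,\delta\in L$ are orthogonal roots with $\gamma'=\delta'$ and $|\gamma'|^2=1$, then $\gamma-\delta\in H'$.
\item[(iv)] Suppose that the roots of a sublattice $A_2\subset L$ have non-zero, collinear projections to $V'$. Then one of these roots lies in $V'$, and the kernel of the projection on $A_2$ is contained in $H'$.
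\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector $\mu=2(\gamma-\gamma_V)$ lies in $H$. If $\gamma'=0$, then $2\gamma_V\in E$ lies in the rational span of the contracted roots. The lattices $A_1$, $2A_1$ and $A_2$ have no proper even overlattice, so $2\gamma_V$ is an integral combination of these roots. Then $\mu$ contradicts Lemma \ref{lem:r}.

(ii) If $V'=0$, there are no multiple curves, by (i). Then $M_1\subset V\cap H_\QQ=0$, contradicting Lemma \ref{lem:M1}. The rest follows from $k\le2$, since $H'$ is then spanned by orthogonal roots.

(iii) We have $|\gamma+\delta-2\gamma'|^2=0$. So $\gamma-\delta=2(\gamma-\gamma')\in H'$.

(iv) Take three roots with sum zero. Their projections are rational multiples of each other, so by (ii) their squares are $\frac12,\frac12,2$. The third root lies in $V'$. The first two satisfy $\gamma'=\delta'=\frac12(\gamma+\delta)$. The kernel is generated by $\gamma-\delta=2(\gamma-\gamma')$.
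\end{proof}

\subsection{Proof of Theorem \ref{thm:noS} when no curve is contracted}
Here $V'=V$ and $H'=H$. Write $\varphi=\sum\varphi_\Gamma$, where $\Gamma$ runs over the $t$ connected components of $\Delta$. Let $k_0$ be the dimension of the span of the $\varphi_\Gamma'$.

We have $\varphi'_\Gamma\neq0$ if $\Gamma$ is an isolated odd curve. The same holds if $\Gamma$ is even: otherwise $\varphi_\Gamma\in L\cap H_\QQ$, and $\mu=2\varphi_\Gamma$ contradicts Lemma \ref{lem:r}.

Put $q_\Gamma=0$ if $\Gamma=A_1$. Otherwise let $q_\Gamma$ be the number of connected components of the set of multiple curves in $\Gamma$. Every edge has a multiple end. So by Lemma \ref{lem:rigid}(ii), the $\Gamma$-part of $\beta_i$ is a multiple of $\varphi_\Gamma$ for all but at most $q_\Gamma$ indices.

The span of the $\varphi_\Gamma$ meets $H_\QQ$ in dimension $t-k_0$. Hence $r-\sum q_\Gamma\le t-k_0$, that is,
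\begin{equation}\label{excess}
\sum_\Gamma d_\Gamma\le k-k_0,\qquad d_\Gamma:=\#\Gamma-1-q_\Gamma .
\end{equation}
From \eqref{list} we see that $d_\Gamma=0$ for $A_1$ and $A_2$, that $d_\Gamma=1$ for $A_3$, and that $d_\Gamma\ge2$ otherwise. For $A_7$ and $D_8$ we have $d_\Gamma\ge3$. There are three cases.

\smallskip
\emph{Case 1: $k_0=0$.} There is no even component and no isolated curve. By \eqref{excess}, $\Delta=\Gamma_1+\Gamma_2$ with both components of type $A_3$. Both are rigid, so at least two of the $\beta_i$ have the form $\pm\varphi_{\Gamma_1}\pm\varphi_{\Gamma_2}$. Hence $2\varphi_{\Gamma_1}\in L\cap H$. This contradicts Lemma \ref{lem:r}.

\smallskip
\emph{Case 2: $k_0\ge1$ and some $d_\Gamma$ is positive.} Then $k=2$, $k_0=1$ and $n=7$. One component is $A_3$, and the others are $A_1$ or $A_2$. The number $j$ of isolated odd curves is $2$ or $4$. Their projections lie on one line and are rational multiples of each other. By Bessel's inequality they all have square $\frac12$.

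Since $\#\Delta=r+2\ge6$, there is an even component $\Gamma$. By \eqref{basic}, $|\varphi'_\Gamma|^2$ is a positive integer. It is also half of a rational square, so it is at least $2$. Bessel's inequality for the line now gives
\[
\frac j4+\frac2{|\varphi_\Gamma|^2}\le1 .
\]
Hence $j=2$, so the $A_3$ contains odd curves and $\Gamma$ is $A_1$ or $A_2$. Also $|\varphi_\Gamma|^2\ge4$. This number is even and less than $|\varphi|^2=6$, so it equals $4$. But neither $A_1$ nor $A_2$ has a vector of square $4$.

\smallskip
\emph{Case 3: all components are $A_1$ or $A_2$.} The four odd curves are isolated, so $k\ge1$. Since $\#\Delta=r+k\ge5$, there is an even component.

Let $\tau_\Gamma=2\sum|x'|^2$, where $x$ runs over an orthonormal basis of the real span of $\Gamma$. Then $\sum\tau_\Gamma\le2k$. By \eqref{basic} and Lemma \ref{lem:proj}(i), we have $\tau_\Gamma\ge\frac12$ for an odd $A_1$ and $\tau_\Gamma\ge1$ for an even $A_1$. In an $A_2$, the three positive roots have non-zero projections, and one of them has $\langle\varphi,\gamma\rangle$ even. So in that case $\tau_\Gamma=\frac23\sum|\gamma'|^2\ge\frac43$.

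It follows that $k=2$, $n=7$ and $\#\Delta\ge6$. The even part of $\Delta$ is therefore $A_2$, or $2A_1$ with both projections of square $1$. Since $|2\varphi|^2=24$, all four odd curves are simple. So $M_1$ is the kernel of the projection on the root lattice of the even part. By Lemma \ref{lem:proj}(iii) and (iv), $M_1\subset H$. This contradicts Lemma \ref{lem:M1}.

\subsection{Proof of Theorem \ref{thm:noS} when one curve is contracted}
Let $C_0$ be the contracted curve, and let $\Gamma_0$ be the component of $\Delta$ containing it. Now $\dim V'=1$, $k=2$ and $n=7$. Let $m$ be the number of multiple curves. Then $\rank M_1=\max(m-1,0)$. So Lemma \ref{lem:M1} gives
\begin{equation}\label{m}
m\ge2,\qquad\text{and}\qquad m\ge3\ \text{ if }u\le3 .
\end{equation}

\emph{Step 1: a multiple curve with at least two neighbors meets $C_0$.} Otherwise this curve and two of its neighbors form a rigid set. The three corresponding coordinates $c_C$ then satisfy a linear relation on $M$. A linear form on $L_\QQ$ which vanishes on $M$ and on $\gamma_{C_0}$ is the product with a vector of $V'$. Hence $\gamma_C'=0$ for every curve outside this set. By Lemma \ref{lem:proj}(i), all multiple curves belong to the set. They form an $A_2$ or an $A_3$, all of whose roots have non-zero projection.

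In the first case $u\ge1$, and Lemma \ref{lem:proj}(iv) gives $M_1\subset H'\cap H_\QQ=H$. This contradicts Lemma \ref{lem:M1}. In the second case, the root spanning $V'$ lies in all four subsystems $A_2$ of $A_3$, which is impossible.

\smallskip
\emph{Step 2: the shape of $\Delta$.} The neighbor of an end of a diagram is even, by Lemma \ref{lem:odd}. So by Step 1, all components other than $\Gamma_0$ are $A_1$ or $A_2$.

Step 1 also shows that two even curves of $\Gamma_0$, neither of them an end, are at distance at most two. This excludes the entries $E_7$, $A_7$ and $D_8$ of \eqref{list}. For the entries $A_5$ and $D_6$, it forces $C_0$ to be the middle odd curve.

In particular $\Gamma_0$ has at most three odd curves, so there is an isolated odd curve. Its projection to $V'$ is non-zero. Hence no two multiple curves are adjacent, since by Lemma \ref{lem:proj}(i) and (iv) their span would contain $V'$. This excludes the entry $D_6$ with three odd curves. It also shows that all components other than $\Gamma_0$ are isolated curves.

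The component $\Gamma_0$ contains a multiple curve. Indeed, $2b_{C_0}$ is the sum of the weights of the neighbors of $C_0$. If all of these were simple, $C_0$ would be even and would have at least four neighbors.

The isolated curves and the multiple curves of $\Gamma_0$ give mutually orthogonal roots. Thus
\begin{equation}\label{budget}
\sum|\gamma_C'|^2\le2
\end{equation}
over these curves. Every term is at least $\frac12$, and an isolated even curve contributes at least $1$. So there cannot be four isolated odd curves. Two possibilities for $\Gamma_0$ remain, and in both \eqref{budget} leaves no room for an isolated even curve.

\smallskip
\emph{Step 3: the case $\Delta=A_5+A_1$.} The middle curve of $A_5$ is contracted, and its two neighbors are multiple. So the weights are $(1,b_2,b_3,b_4,1)$, with $2b_3=b_2+b_4$. Since $u\le3$, the isolated curve is multiple by \eqref{m}. It contributes at least $18$ to $|2\varphi|^2=24$.

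The contribution of $A_5$ is the sum of the squares of the six odd differences in the sequence $0,1,b_2,b_3,b_4,1,0$. All these differences must be $\pm1$. Hence $b_2=b_4=2$, and so $b_3=2$. But $b_3$ is odd.

\smallskip
\emph{Step 4: the case $\Delta=\Gamma_0+2A_1$, where $\Gamma_0$ has type $D$ and two odd curves.} By \eqref{budget}, $\Gamma_0$ has at most two multiple curves. We claim that it has exactly two, and that both are even.

If $u=4$, this follows from \eqref{m}. If $u\le3$, one isolated curve is multiple. Then $|2\varphi|^2=24$ shows that the other is simple and that $|\varphi_{\Gamma_0}|^2\le1$. In the standard coordinates for type $D$, the vector $\varphi_{\Gamma_0}$ is integral, so it is a unit coordinate vector. Its coefficients at the two ends of the fork are $\frac12$. So these ends are not multiple, and the claim again follows from \eqref{m}.

The even curves of $\Gamma_0$ form a chain. All of them except possibly $C_0$ are multiple, and no two multiple curves are adjacent. So the chain consists of the two multiple curves with $C_0$ between them.

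Equality now holds in \eqref{budget}, with four terms equal to $\frac12$. Hence $V'$ is spanned by a vector $v=\frac12\sum\pm\gamma_C$, summed over these four curves, and $|v|^2=2$. Let $\delta$ be the root of an end of the fork. It meets exactly one of the four curves, so $\langle v,\delta\rangle=\pm\frac12$ and $|\delta'|^2=\frac18$. This contradicts Lemma \ref{lem:proj}(ii).

\smallskip
This completes the proof of Theorem \ref{thm:noS}, and with it the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{DIK} A. Degtyarev, I. Itenberg, V. Kharlamov, \emph{Real Enriques surfaces}, Lecture Notes in Math. 1746, Springer, 2000.
\bibitem{DZ01} I. Dolgachev, D.-Q. Zhang, \emph{Coble rational surfaces}, Amer. J. Math. 123 (2001).
\bibitem{DF89} S. Donaldson, R. Friedman, \emph{Connected sums of self-dual manifolds and deformations of singular spaces}, Nonlinearity 2 (1989).
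\bibitem{F00} A. Fujiki, \emph{Compact self-dual manifolds with torus actions}, J. Differential Geom. 55 (2000).
\bibitem{F00b} A. Fujiki, \emph{Algebraic reduction of twistor spaces of Hopf surfaces}, Osaka J. Math. 37 (2000), 847--858.
\bibitem{Hi80} N. Hitchin, \emph{Linear field equations on self-dual spaces}, Proc. Roy. Soc. London Ser. A 370 (1980).
\bibitem{H10} N. Honda, \emph{A new series of compact minitwistor spaces and Moishezon twistor spaces over them}, J. Reine Angew. Math. 642 (2010); arXiv:0805.0042.
\bibitem{H15} N. Honda, \emph{Geometry of some twistor spaces of algebraic dimension one}, Complex Manifolds 2 (2015); arXiv:1504.03061.
\bibitem{HK17} N. Honda, B. Kreu\ss ler, \emph{Algebraic dimension of twistor spaces whose fundamental system is a pencil}, J. London Math. Soc. 95 (2017), 989--1010.
\bibitem{J95} D. Joyce, \emph{Explicit construction of self-dual $4$-manifolds}, Duke Math. J. 77 (1995).
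\bibitem{Kr98} B. Kreu\ss ler, \emph{On the algebraic dimension of twistor spaces over the connected sum of four complex projective planes}, Geom. Dedicata 71 (1998); arXiv:alg-geom/9607007.
\bibitem{LB92} C. LeBrun, \emph{Twistors, K\"ahler manifolds, and bimeromorphic geometry I}, J. Amer. Math. Soc. 5 (1992).
\bibitem{LS93} C. LeBrun, M. Singer, \emph{Existence and deformation theory for scalar-flat K\"ahler metrics on compact complex surfaces}, Invent. Math. 112 (1993).
\bibitem{N75} V. V. Nikulin, \emph{On Kummer surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975).
\bibitem{N79} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).
\bibitem{PP94} H. Pedersen, Y. S. Poon, \emph{Self-duality and differentiable structures on the connected sum of complex projective planes}, Proc. Amer. Math. Soc. 121 (1994).
\bibitem{Pon92} M. Pontecorvo, \emph{On twistor spaces of anti-self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. 331 (1992).
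\bibitem{P92} Y. S. Poon, \emph{On the algebraic structure of twistor spaces}, J. Differential Geom. 36 (1992).
\bibitem{U75} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.
\end{thebibliography}

\end{document}
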